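\documentclass[reqno]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ub}[1]{\underline{#1}}
\newcommand{\mk}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\arraystretch}{1.25}

\title{Four-dimensional quiver varieties and minuscule weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

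\begin{document}

\begin{abstract}
We give a short proof of the Lewis--Shlykov classification of four-dimensional Nakajima quiver varieties. Deleting the unbalanced vertices of a dimension vector leaves a union of Dynkin diagrams. In two of the three cases, a simple representation exists exactly when each diagram is attached along a minuscule weight, and the list is read off from the partitions of $3$ and $5$. The third case is that of two orthogonal roots. The same diagrams index the two-dimensional symplectic leaves. The leaves separate all but three pairs of varieties, and a count of generators separates these.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite quiver with vertex set $Q_0$ and a dimension vector $\alpha\in\NN^{Q_0}$. The group $G(\alpha)=\prod_i\mathrm{GL}_{\alpha_i}(\CC)$ acts on the $\alpha$-dimensional representations of the doubled quiver, with moment map $\mu$. By a \emph{quiver variety} we mean the affine variety
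\[
  \M(\alpha)=\mu^{-1}(0)/\!\!/G(\alpha).
\]
It is a conical symplectic singularity \cite{BS}. It depends only on the graph supporting $\alpha$, with vertex $i$ labelled by $\alpha_i$, and we identify $\alpha$ with this labelled graph.

Suppose there are $\ell_i$ loops at $i$, and $a_{ij}$ edges between $i\neq j$. Define a symmetric bilinear form and a function $p$ by
\[
  (e_i,e_i)=2-2\ell_i,\qquad (e_i,e_j)=-a_{ij},\qquad p(\alpha)=1-\tfrac12(\alpha,\alpha).
\]
The \emph{balance} of $i$ is $(\alpha,e_i)$, and $i$ is \emph{balanced} when this is zero. Let $\Sigma$ be the set of positive roots $\alpha$ such that $p(\alpha)>\sum_t p(\beta_t)$ whenever $\alpha=\sum_t\beta_t$ is a sum of two or more positive roots. By work of Crawley-Boevey, every quiver variety is built from those with $\alpha\in\Sigma$, and these have dimension $2p(\alpha)$. The case $p=1$ gives the Kleinian singularities.

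The case $p=2$ was settled by Lewis and Shlykov \cite{LS}. They list twenty-seven possible neighbourhoods of an unbalanced vertex, extend each of them one vertex at a time, and filter the results through \cite[Thm.~8.1]{CB1}. They then find the symplectic leaves case by case, and separate the last two varieties by counting crepant resolutions. The purpose of this paper is to give a simpler proof of their classification.

\subsection{Main results}

We prove the two classification theorems of \cite[\S1.1]{LS}, keeping the names used there. The notation is explained in Section~\ref{ssec:notation}.

\begin{thm}[Lewis--Shlykov]\label{thm:dimvec}
The dimension vectors $\alpha\in\Sigma$ with $p(\alpha)=2$ are exactly those in Table~\ref{tbl:dimvec}.
\end{thm}

\begin{table}[ht]
\caption{The dimension vectors. In $\I(m)$, $\II(m)$ and $\III(m,n)$, the string $c\cdots c$ has $m-3$ vertices.}\label{tbl:dimvec}
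\begin{tabular}{|l|l|p{8.2cm}|}\hline
Name & Range & Labelled graph\\\hline
$\I(\ell,m,n)$ & $1\le\ell\le m\le n$ & two vertices joined by three paths, with $\ell$, $m$ and $n$ edges; all labels $1$\\
$\I(\Delta,n)$, $\I(\D_m,n)'$ & $n\ge0$, $\Delta=\D_m,\E_6,\E_7$ & $\delta(\Delta)$ with two $1$s joined by a path of $1$s with $n$ edges\\
$\I(m)$ & $m\ge4$ & $1\;2\;3[\ub1]\cdots3[\ub1]\;2\;1$\\
$\I_a$ & & $\ub1\;3[\ub1]\;4[2]\;3\;2\;1$\\
$\I_b$ & & $\ub1\;3\;5[3\;\ub1]\;4\;3\;2\;1$\\
$\I_c$ & & $\ub1\;3[\ub1]\;4\;5\;6[3]\;4\;2$\\\hline
$\II(\Gamma_1,\Gamma_2)$ & any $\{\Gamma_1,\Gamma_2\}$ & $\delta(\Gamma_1)$ and $\delta(\Gamma_2)$ glued at their extending vertices\\
$\II(m)$ & $m\ge4$ & $2\;4[2]\cdots4[\ub1]\;3\;2\;1$\\
$\II_a$ & & $\ub1\;4[2]\;5\;6[3]\;4\;2$\\
$\II_b$ & & $\ub1\;4\;7\;10[5]\;8\;6\;4\;2$\\\hline
$\III(\D_m,i)$ & $1\le i\le\lfloor m/2\rfloor-1$ & $\delta(\D_m)$ with a new $1$ joined to the $i$th $2$\\
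$\III(\E_7)$ & & $1\;2\;3\;4[\ub2\;1]\;3\;2\;1$\\
$\III(\E_8)$ & & $1\;2\;3\;4\;5\;6[3]\;4\;\ub2\;1$\\
$\III(m,6)$ & $m\ge4$ & $1\;2[1]\cdots\ub2\;3[2\;1]\;2\;1$\\
$\III(m,7)$ & $m\ge4$ & $1\;2[1]\cdots\ub2\;3\;4[2]\;3\;2\;1$\\
$\III(m,8)$ & $m\ge4$ & $1\;2[1]\cdots\ub2\;3\;4\;5\;6[3]\;4\;2$\\
$\III_a$ & & $1\;2\;3\;4\;5[\ub2]\;4\;3\;2\;1$\\
$\III_b$ & & $\ub2\;5\;8[4]\;7\;6\;5\;4\;3\;2\;1$\\\hline
\end{tabular}
\end{table}

\begin{thm}[Lewis--Shlykov]\label{thm:quivvar}
The four-dimensional quiver varieties are the $\M(\alpha)$ with $\alpha$ in Table~\ref{tbl:dimvec}, and the symmetric squares $\Sym^2(\CC^2/\Gamma)$ with $\Gamma\neq\A_0$. No two of these are isomorphic as varieties. Moreover, $\M(\II(\Gamma_1,\Gamma_2))\cong\CC^2/\Gamma_1\times\CC^2/\Gamma_2$.
\end{thm}

The trivial group $\A_0$ has to be excluded from the symmetric squares, because $\Sym^2\CC^2\cong\CC^2\times\CC^2/\{\pm1\}$ is already $\M(\II(\A_0,\A_1))$.

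Our method is to delete the one or two unbalanced vertices and treat what is left as a finite root system. The edges to a deleted vertex define a dominant weight on each component. The main step, Proposition~\ref{ppn:minuscule}, says that in Types $\I$ and $\III$ the condition $\alpha\in\Sigma$ amounts to these weights being minuscule. The proof of Theorem~\ref{thm:dimvec} then needs only textbook facts about Dynkin diagrams. The components also index the two-dimensional leaves, and no resolutions are needed for Theorem~\ref{thm:quivvar}. We obtain as well a quick proof of the following answer, given in \cite{LS}, to a question from \cite{BCRSW}.

\begin{cor}\label{cor:g4}
The symplectic quotient $\CC^4/G_4$ is not isomorphic to any $\M(\alpha)$.
\end{cor}

We do not revisit the further applications in \cite{LS}, which concern resolutions and Namikawa Weyl groups.

\begin{rmk}
From \cite{LS} we keep the division into three Types and the plan of comparing varieties by their leaves. The shape $\alpha=\delta+\theta$ of the decompositions, and the data in Table~\ref{tbl:pairs}, are also found there. Lemma~\ref{lem:connected} is due to Crawley-Boevey. The use of Dynkin diagrams of balanced vertices is standard in gauge theory \cite[\S5.4]{GW}, and Cabrera, Hanany and Zajac \cite{CHZ} build quivers by attaching one unbalanced vertex to such a diagram.

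Parts of Table~\ref{tbl:dimvec} appeared earlier in work of Hiroe and Oshima \cite{HO} and of Schedler and Tirelli \cite{ST}. The same graphs, with one more $1$ attached to the unbalanced vertex in Type $\III$, describe singular fibres in pencils of genus two \cite{Ogg,NU}; see \cite{Dok} for higher genus. We use none of these lists. We have not seen the reduction to minuscule weights elsewhere.
\end{rmk}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the general results that we use. Theorem~\ref{thm:dimvec} is proved in Section~\ref{sec:roots}. Section~\ref{sec:leaves} describes the singular loci, and Section~\ref{sec:varieties} deduces Theorem~\ref{thm:quivvar} and Corollary~\ref{cor:g4}.

\subsection{Notation}\label{ssec:notation}

Vectors are ordered coordinatewise, and $\beta<\alpha$ means $\beta\le\alpha$ and $\beta\ne\alpha$. The \emph{norm} of $\beta$ is $(\beta,\beta)$, which is even for integral $\beta$. The letters $\Gamma,\Delta$ denote connected simply laced Dynkin diagrams, or the corresponding finite subgroups of $\mathrm{SL}_2(\CC)$. We write $\theta(\Gamma)$ for the highest root and $\delta(\Gamma)$ for the minimal imaginary root of the affine diagram. Thus $\delta(\Gamma)$ is $\theta(\Gamma)$ together with an \emph{extending vertex}, labelled $1$ and joined to each $i$ by $(\theta(\Gamma),e_i)$ edges. We allow the empty diagram $\A_0$, for which $\delta(\A_0)$ is a single $1$ with a loop.

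A row of labels denotes a path. A bracketed row is a further path, joined by its first entry to the vertex before the bracket. For example, $\delta(\E_6)=1\;2\;3[2\;1]\;2\;1$. Unbalanced vertices are underlined. A string $c\cdots c$ may be a single vertex, which then carries the decorations of both ends.

In $\I(\Delta,0)$ the two chosen vertices are identified; this is also called $\II(\Delta)$ in \cite{LS}. In $\I(\D_m,n)$, where $m\ge4$, they lie at opposite ends of $\delta(\D_m)=1\;2[1]\cdots2[1]\;1$. In $\I(\D_m,n)'$, where $m\ge5$, they lie at the same end. Our ranges are chosen to remove the repetitions among the families of \cite{LS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quiver varieties}

The following general results are needed only from Section~\ref{sec:leaves} onwards. Modules are over the preprojective algebra.

\begin{thm}\label{thm:facts}\leavevmode
\begin{enumerate}
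\item \cite{LBP} The points of $\M(\alpha)$ are the semisimple modules of dimension $\alpha$. Its coordinate ring is generated by the traces of oriented cycles in the doubled quiver.
\item \cite[Thm.~1.2, Cor.~1.4]{CB1} There is a simple module of dimension $\alpha$ if and only if $\alpha\in\Sigma$. In that case the scheme $\mu^{-1}(0)$ is reduced and irreducible, its general point is simple, and $\dim\M(\alpha)=2p(\alpha)$.
\item \cite[Thm.~1.1]{CB2} Every quiver variety is a product of symmetric powers of varieties $\M(\beta)$ with $\beta\in\Sigma$. In particular, $\M(2\delta(\Gamma))\cong\Sym^2\M(\delta(\Gamma))$.
\item \cite[\S4]{CB3} Let $S_t$ be pairwise non-isomorphic simple modules, of dimensions $\beta_t$. At the point $\bigoplus_t S_t^{\oplus n_t}$, the variety $\M(\sum_t n_t\beta_t)$ is \'etale locally isomorphic to $\M(\nu)$ at the origin. Here $\nu$ has vertices $t$, with label $n_t$ and $p(\beta_t)$ loops, and has $-(\beta_s,\beta_t)$ edges between $s\ne t$.
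\item \cite{Kro,CBH} $\M(\delta(\Gamma))\cong\CC^2/\Gamma$.
\end{enumerate}
\end{thm}

The next fact is also known (see \cite[\S5.1]{LS}).

\begin{lem}\label{lem:product}
$\M(\II(\Gamma_1,\Gamma_2))\cong\CC^2/\Gamma_1\times\CC^2/\Gamma_2$.
\end{lem}
\begin{proof}
The scalars in $G(\alpha)$ act trivially, and the traces of the components of $\mu$ sum to zero. So at one vertex labelled $1$ we may omit both the group and the equation. Do this at the common vertex. The space, group and equations then split into those defining $\M(\delta(\Gamma_1))$ and $\M(\delta(\Gamma_2))$.
\end{proof}

\subsection{Root combinatorics}

\begin{lem}[{\cite[Thms.~4.3, 4.8]{Kac}}]\label{lem:kac}
Let $\beta$ be a positive labelling of a connected graph, with $(\beta,e_i)\ge0$ for all $i$. If every vertex is balanced, then $\beta$ is a multiple of some $\delta(\Delta)$. Otherwise the graph is a Dynkin diagram.
\end{lem}

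Loops are not allowed in \cite{Kac}, but here a loop forces $\beta$ to be a multiple of $\delta(\A_0)$.

Let $\Gamma$ be a nonempty Dynkin diagram. Its form is positive definite, its roots are the vectors of norm $2$ in the root lattice, and $\theta=\theta(\Gamma)$ is its only dominant root. A dominant weight $\omega$ is \emph{minuscule} if $(\omega,\theta)=1$. Equivalently, it is a fundamental weight $\omega_i$ with $\theta_i=1$. We number vertices as in \cite{Bou}.

\begin{lem}\label{lem:weights}\leavevmode
\begin{enumerate}
\item If $\lambda>0$ is a dominant element of the root lattice, then $\lambda\ge\theta$.
\item The minuscule weights and $0$ form a system of representatives for the weight lattice modulo the root lattice.
\item If $\omega$ is minuscule, then $(\gamma,\gamma)\ge2(\omega,\gamma)$ for all $\gamma$ in the root lattice.
\end{enumerate}
\end{lem}
\begin{proof}
All three are standard. For (1), take a maximal positive root $\gamma\le\lambda$. If $(\gamma,e_i)<0$, then $\gamma+e_i$ is a root, so $\gamma_i=\lambda_i$ and $(\lambda,e_i)\le(\gamma,e_i)<0$, which is impossible. Hence $\gamma$ is dominant and equals $\theta$. Part (2) is in \cite[Ch.~VI, \S2.3]{Bou}. For (3), take a shortest vector in the coset of $\omega$, and make it dominant using the Weyl group. Subtracting $\theta$ does not shorten it, so it pairs with $\theta$ to at most $1$, and it equals $\omega$ by (2). Thus $(\omega-\gamma,\omega-\gamma)\ge(\omega,\omega)$.
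\end{proof}

By (2), each minuscule $\omega$ has a \emph{dual} $\omega^*$, the unique minuscule weight such that $\omega+\omega^*$ lies in the root lattice.

\subsection{A balancing lemma}

The \emph{fundamental set} $F$ consists of the $\alpha>0$ with connected support and $(\alpha,e_i)\le0$ for all $i$. The only thing we need to know about the positive roots of a general graph is that they include $F$ and all the $e_i$.

\begin{lem}[{\cite[\S5]{CB1}}]\label{lem:connected}
A vector $\alpha>0$ lies in $\Sigma$ if and only if
\begin{equation}\label{eqn:connected}
  (\beta,\alpha-\beta)\le-2\qquad\text{whenever }0<\beta<\alpha.
\end{equation}
In that case, either $\alpha\in F$ or $\alpha=e_i$ for a loop-free vertex $i$.
\end{lem}
\begin{proof}
Suppose \eqref{eqn:connected} holds. Then the support is connected, and $(\alpha,e_i)\le(e_i,e_i)-2\le0$ whenever $e_i<\alpha$. This gives the last claim, so $\alpha$ is a root. If $\alpha=\beta_1+\dots+\beta_r$ with $r\ge2$ and all $\beta_t>0$, then
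\[
  p(\alpha)-\sum_tp(\beta_t)=1-r-\tfrac12\sum_t(\beta_t,\alpha-\beta_t).
\]
This is at least $1$, so $\alpha\in\Sigma$. If \eqref{eqn:connected} fails, the same identity shows that $\alpha$ can be split in two without lowering the total of $p$. Keep splitting until every summand satisfies \eqref{eqn:connected}. The summands are then roots, so $\alpha\notin\Sigma$.
\end{proof}

Together with Lemma~\ref{lem:kac}, this shows that every $\alpha\in\Sigma$ with $p(\alpha)=1$ is some $\delta(\Delta)$.

\section{The dimension vectors}\label{sec:roots}

Throughout this section $\alpha\in F$ has full support and $p(\alpha)=2$. By Lemma~\ref{lem:connected}, this covers all the vectors in Theorem~\ref{thm:dimvec}.

\subsection{Types of dimension vectors}

Put $k(\beta)=-(\alpha,\beta)$. Then $k(e_i)\ge0$ and $\sum_i\alpha_ik(e_i)=k(\alpha)=2$. As in \cite{LS}, the unbalanced vertices are therefore of one of three Types:
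\begin{itemize}
\item[($\I$)] two vertices $u,v$, both labelled $1$, with $k(e_u)=k(e_v)=1$;
\item[($\II$)] one vertex $u$, labelled $1$, with $k(e_u)=2$;
\item[($\III$)] one vertex $u$, labelled $2$, with $k(e_u)=1$. Here we set $v=u$.
\end{itemize}

\begin{lem}\label{lem:test}
We have $\alpha\in\Sigma$ if and only if $(\beta,\beta)\ge2$ for all $0<\beta\le\alpha$ with $k(\beta)\le1$.
\end{lem}
\begin{proof}
Condition \eqref{eqn:connected} is symmetric in $\beta$ and $\alpha-\beta$, so it suffices to test it when $k(\beta)\in\{0,1\}$. It reads $(\beta,\beta)\ge2-k(\beta)$, and norms are even.
\end{proof}

\subsection{Local unbalanced structure}

Let $B$ be the full subgraph on the balanced vertices. Let $\Gamma$ be a connected component of $B$, and $\alpha_\Gamma$ the restriction of $\alpha$ to it. For $i\in\Gamma$ we have $(\alpha_\Gamma,e_i)=\sum_{j\notin B}a_{ij}\alpha_j\ge0$, and this is positive for some $i$ because the whole graph is connected. By Lemma~\ref{lem:kac}, $\Gamma$ is a Dynkin diagram. In particular, the form is positive definite on $B$.

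Define a dominant weight $\lambda_u^\Gamma$ of $\Gamma$ by $(\lambda_u^\Gamma,e_i)=a_{ui}=-(e_u,e_i)$ for $i\in\Gamma$, and define $\lambda_v^\Gamma$ likewise. The balance of the vertices of $\Gamma$ says precisely that
\begin{equation}\label{eqn:weights}
  \alpha_\Gamma=\lambda_u^\Gamma+\lambda_v^\Gamma\quad\text{in Types $\I$ and $\III$},\qquad
  \alpha_\Gamma=\lambda_u^\Gamma\quad\text{in Type $\II$}.
\end{equation}

\begin{ppn}\label{ppn:minuscule}
Every $\alpha$ of Type $\II$ lies in $\Sigma$. A vector $\alpha$ of Type $\I$ or $\III$ lies in $\Sigma$ if and only if $u,v$ are loop-free and, for every component $\Gamma$ of $B$, the weights $\lambda_u^\Gamma$ and $\lambda_v^\Gamma$ are minuscule and dual to each other.
\end{ppn}
\begin{proof}
We apply Lemma~\ref{lem:test}. A vector $\beta>0$ with $k(\beta)=0$ is supported on $B$, so it passes the test. This settles Type $\II$, where $k$ takes only even values. In the other Types, a vector $\beta>0$ with $k(\beta)=1$ is $e_u+\gamma$ or $e_v+\gamma$ with $\gamma$ supported on $B$. We have
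\[
  (e_u+\gamma,e_u+\gamma)=(e_u,e_u)+\sum_\Gamma\bigl((\gamma_\Gamma,\gamma_\Gamma)-2(\lambda_u^\Gamma,\gamma_\Gamma)\bigr),
\]
and similarly for $v$. Under the stated conditions this is at least $2$, by Lemma~\ref{lem:weights}(3).

Conversely, let $\alpha\in\Sigma$. Taking $\gamma=0$ shows that $u$ is loop-free. By Lemma~\ref{lem:weights}(1) we may also take $\gamma=\theta(\Gamma)$, which gives $(\lambda_u^\Gamma,\theta(\Gamma))\le1$. The same holds for $v$, so each of $\lambda_u^\Gamma,\lambda_v^\Gamma$ is zero or minuscule. Their sum $\alpha_\Gamma$ is a nonzero element of the root lattice, so they are dual minuscule weights by Lemma~\ref{lem:weights}(2).
\end{proof}

\begin{dfn}
Let $\omega=\omega_i$ be a minuscule weight of $\Gamma$, with dual $\omega^*=\omega_j$. The \emph{block} $(\Gamma,\omega)$ is the diagram $\Gamma$, labelled by the coefficients of $\omega+\omega^*$ in the simple roots, with $i$ and $j$ marked. Its \emph{degree} is the common label of the marked vertices. It is \emph{self-dual} if $i=j$.
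\end{dfn}

Table~\ref{tbl:blocks} lists the blocks, one for each coefficient $1$ of a highest root, up to diagram symmetry. To check a row, note that unmarked vertices are balanced, while the marked ones have balance $1$, or $2$ if they coincide. The last column is obtained by subtracting $\theta(\Gamma)$ from the labels and is used in Section~\ref{sec:leaves}. In it, $(\D_4,\omega_4)\cong(\D_4,\omega_1)$ and $(\D_3,\omega_3)=(\A_3,\omega_1)$.

\begin{table}[ht]
\caption{The blocks, with marked vertices in bold}\label{tbl:blocks}
\small
\begin{tabular}{|l|l|c|c|l|}\hline
Block & $\omega+\omega^*$ & Degree & Self-dual & $\omega+\omega^*-\theta$\\\hline
$(\A_n,\omega_r)$, $2r\le n+1$ & $1\;2\cdots\mk r\cdots\mk r\cdots2\;1$ & $r$ & iff $2r=n+1$ & $(\A_{n-2},\omega_{r-1})$; $0$ if $r=1$\\
$(\D_n,\omega_1)$, $n\ge4$ & $\mk2\;2\cdots2[1]\;1$ & $2$ & yes & $(\A_1,\omega_1)$\\
$(\D_{2r},\omega_{2r})$, $r\ge3$ & $1\;2\cdots(2r-2)[r-1]\;\mk r$ & $r$ & yes & $(\D_{2r-2},\omega_{2r-2})$\\
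$(\D_{2r+1},\omega_{2r+1})$, $r\ge2$ & $1\;2\cdots(2r-1)[\mk r]\;\mk r$ & $r$ & no & $(\D_{2r-1},\omega_{2r-1})$\\
$(\E_6,\omega_1)$ & $\mk2\;3\;4[2]\;3\;\mk2$ & $2$ & no & $(\A_5,\omega_1)$\\
$(\E_7,\omega_7)$ & $2\;4\;6[3]\;5\;4\;\mk3$ & $3$ & yes & $(\D_6,\omega_1)$\\\hline
\end{tabular}
\end{table}

\begin{rmk}
These data are classical. The degree is the rank of the Hermitian symmetric space attached to $\omega$, and subtracting $\theta$ is the first step of Kostant's cascade \cite{Kos}. We do not use either fact.
\end{rmk}

\subsection{The classification}

Take a collection of blocks of total degree $d$. There are two ways to assemble them so that all their vertices become balanced.
\begin{itemize}
\item Add vertices $u,v$ labelled $1$. In each block, join one marked vertex to $u$ and the other to $v$. The order is immaterial, as a symmetry of the block exchanges the marks. An edge from $u$ to $v$ counts as an empty block $(\A_0,\omega_1)$ of degree $1$, so that $(\A_{n-1},\omega_1)$ gives a path with $n$ edges for every $n\ge1$. Both $u$ and $v$ have balance $2-d$.
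\item If all the blocks are self-dual, add one vertex $u$ labelled $2$, and join it once to each marked vertex. Then $u$ has balance $4-d$. In this setting we write $(\D_3,\omega_1)$ for $(\A_3,\omega_2)$, and $(\D_2,\omega_1)$ for two copies of $(\A_1,\omega_1)$.
\end{itemize}
Proposition~\ref{ppn:minuscule} and \eqref{eqn:weights} now give the following.

\begin{cor}\label{cor:blocks}
The Type $\I$ elements of $\Sigma$ are the collections of blocks of total degree $3$. The Type $\III$ elements are the collections of self-dual blocks of total degree $5$.
\end{cor}

When the total degree is one less, every vertex is balanced and the assembled graph is some $\delta(\Delta)$. From Table~\ref{tbl:blocks}, the first construction with $d=2$ gives
\begin{equation}\label{eqn:two}
\begin{array}{c|ccccc}
\text{blocks} & (\A_{a-1},\omega_1)+(\A_{b-1},\omega_1) & (\A_{m-1},\omega_2) & (\D_{m-1},\omega_1) & (\D_5,\omega_5) & (\E_6,\omega_1)\\\hline
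\Delta & \A_{a+b-1} & \D_m & \D_m & \E_6 & \E_7
\end{array}
\end{equation}
Writing $\A_1$ for $(\A_1,\omega_1)$, the second with $d=4$ gives
\begin{equation}\label{eqn:four}
\begin{array}{c|ccc}
\text{blocks} & (\D_a,\omega_1)+(\D_b,\omega_1) & (\A_7,\omega_4) & (\D_8,\omega_8)\\
\Delta & \D_{a+b} & \E_7 & \E_8\\\hline
\text{blocks} & (\A_5,\omega_3)+\A_1 & (\D_6,\omega_6)+\A_1 & (\E_7,\omega_7)+\A_1\\
\Delta & \E_6 & \E_7 & \E_8
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dimvec}]
\emph{Type $\I$.} We go through the partitions of $3$.
\begin{itemize}
\item $1+1+1$ gives $\I(\ell,m,n)$.
\item $2+1$ adds a path to one of the last four graphs in \eqref{eqn:two}. This gives $\I(\D_m,n)$, $\I(\D_m,n)'$, $\I(\E_6,n)$ and $\I(\E_7,n)$, with $n\ge1$.
\item $3$ is one of $(\A_{m+1},\omega_3)$, $(\D_6,\omega_6)$, $(\D_7,\omega_7)$, $(\E_7,\omega_7)$. These give $\I(m)$, $\I_a$, $\I_b$, $\I_c$.
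\end{itemize}

\emph{Type $\III$.} We go through the partitions of $5$. Grouping copies of $\A_1$ into pairs $(\D_2,\omega_1)$, we may assume that at most one part is $1$. The parts equal to $2$ are then the $(\D_a,\omega_1)$ with $a\ge2$.
\begin{itemize}
\item $2+2+1$ is $(\D_{i+1},\omega_1)+(\D_{m-i-1},\omega_1)+\A_1$, which gives $\III(\D_m,i)$.
\item $3+2$ is one of $(\A_5,\omega_3)$, $(\D_6,\omega_6)$, $(\E_7,\omega_7)$, together with $(\D_{m-2},\omega_1)$. These give $\III(m,6)$, $\III(m,7)$, $\III(m,8)$.
\item $4+1$ is $(\A_7,\omega_4)+\A_1$ or $(\D_8,\omega_8)+\A_1$. These give $\III(\E_7)$ and $\III(\E_8)$.
\item $5$ is $(\A_9,\omega_5)$ or $(\D_{10},\omega_{10})$. These give $\III_a$ and $\III_b$.
\end{itemize}

\emph{Type $\II$.} Membership of $\Sigma$ is automatic. By \eqref{eqn:weights}, the condition $k(e_u)=2$ reads
\[
  2\ell_u+\sum_\Gamma(\alpha_\Gamma,\alpha_\Gamma)=4.
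\]
A component of norm $2$ has $\alpha_\Gamma=\theta(\Gamma)$, so it forms $\delta(\Gamma)$ with $u$. A loop at $u$ forms $\delta(\A_0)$. Hence the partition $2+2$ gives exactly the vectors $\II(\Gamma_1,\Gamma_2)$.

Otherwise $u$ is loop-free, $B=\Gamma$ is connected, and $\lambda=\alpha_\Gamma$ has norm $4$. Write $\theta=\theta(\Gamma)$. Since $\lambda\ge\theta$ and $\theta$ is dominant, $(\lambda,\theta)\ge2$. Cauchy--Schwarz gives $(\lambda,\theta)^2\le8$, so $(\lambda,\theta)=2$. Therefore $\theta'=\lambda-\theta$ is a positive root orthogonal to $\theta$. Its support lies in one component $\Gamma'$ of the subdiagram $\{i:(\theta,e_i)=0\}$. On that subdiagram $(\theta',e_i)=(\lambda,e_i)\ge0$, so
\[
  \lambda=\theta(\Gamma)+\theta(\Gamma').
\]
Conversely, every such sum has norm $4$. It is dominant, because $(\theta(\Gamma'),e_i)\ge0$ when $(\theta,e_i)=0$, and $(\theta(\Gamma'),e_i)\ge-1$ always. So it defines a vector of Type $\II$.

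To find $\Gamma'$, delete from $\Gamma$ the neighbours of the extending vertex. Up to symmetry, the pairs $(\Gamma',\Gamma)$ are
\begin{equation}\label{eqn:typeii}
  (\A_{m-3},\A_{m-1}),\quad(\A_1,\D_{m-1}),\quad(\A_3,\D_5),\quad(\A_5,\E_6),\quad(\D_m,\D_{m+2}),\quad(\D_6,\E_7),\quad(\E_7,\E_8),
\end{equation}
where $m\ge5$ in the second and $m\ge4$ otherwise. In the first four cases $\lambda$ is a block of degree $2$, with both marks joined to $u$. By \eqref{eqn:two} we obtain $\I(\D_m,0)$, $\I(\D_m,0)'$, $\I(\E_6,0)$ and $\I(\E_7,0)$. In the last three, $\lambda$ is
\[
  1\;2\;3\;4\cdots4[2]\;2,\qquad 2\;4\;6[3]\;5\;4\;2,\qquad 4\;7\;10[5]\;8\;6\;4\;2,
\]
and we obtain $\II(m)$, $\II_a$ and $\II_b$.
\end{proof}

\section{Symplectic stratification and minimal degenerations}\label{sec:leaves}

From now on $\alpha\in\Sigma$ and $p(\alpha)=2$. We show that the two-dimensional components of the singular locus of $\M(\alpha)$ correspond to the components of $B$. They are the closures of the two-dimensional symplectic leaves, described for general $\alpha$ in \cite{BS}, but we shall not need the Poisson structure.

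\subsection{Isotropic decompositions}

For a component $\Gamma$ of $B$, put $\delta_\Gamma=\alpha-\theta(\Gamma)$. This is positive by Lemma~\ref{lem:weights}(1).

\begin{lem}\label{lem:decomp}
The vectors $\beta\in\Sigma\cap F$ with $\beta<\alpha$ are exactly the $\delta_\Gamma$. Each of them is of the form $\delta(\Delta)$.
\end{lem}
\begin{proof}
Such a $\beta$ has $(\beta,\beta)\le0$, so $k(\beta)=2$ by Lemma~\ref{lem:test}. Then $\gamma=\alpha-\beta$ is supported on $B$, and $0<(\gamma,\gamma)=2+(\beta,\beta)\le2$. So $\gamma$ is a root of some component $\Gamma$. For $i\in\Gamma$ we have $(\gamma,e_i)=-(\beta,e_i)\ge0$, whence $\gamma=\theta(\Gamma)$.

Conversely, $\delta_\Gamma$ has norm $0$. For $i\in B$ we have $(\delta_\Gamma,e_i)=-(\theta(\Gamma),e_i)\le0$. We saw in Section~\ref{sec:roots} that $(\lambda_u^\Gamma,\theta(\Gamma))$ is $1$ in Types $\I$ and $\III$ and $2$ in Type $\II$. Hence $(\delta_\Gamma,e_u)=(\lambda_u^\Gamma,\theta(\Gamma))-k(e_u)=0$, and similarly for $v$. Now let $\delta_\Gamma=\beta+\beta'$ with $\beta,\beta'>0$, ordered so that $k(\beta)\le1$. By Lemma~\ref{lem:test},
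\[
  (\beta,\beta')=(\beta,\delta_\Gamma)-(\beta,\beta)\le-2.
\]
So $\delta_\Gamma\in\Sigma$ by Lemma~\ref{lem:connected}. As $p(\delta_\Gamma)=1$, it is some $\delta(\Delta)$.
\end{proof}

\subsection{Leaves and transverse slices}

\begin{ppn}\label{ppn:sing}
The two-dimensional irreducible components of the singular locus of $\M(\alpha)$ are in bijection with the components $\Gamma$ of $B$. If $\delta_\Gamma=\delta(\Delta)$, then the corresponding surface $Z_\Gamma$ is isomorphic to $\CC^2/\Delta$. At a general point of $Z_\Gamma$, the variety $\M(\alpha)$ is \'etale locally isomorphic to $\CC^2\times\CC^2/\Gamma$ at the origin.
\end{ppn}
\begin{proof}
We use Theorem~\ref{thm:facts} throughout. Adding the zero representation of dimension $\theta(\Gamma)$ gives a morphism $\CC^2/\Delta\cong\M(\delta_\Gamma)\to\M(\alpha)$. It preserves traces of cycles, so it is a closed embedding. Let $Z_\Gamma$ be its image.

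Simple modules are smooth points of $\M(\alpha)$, with local model $\CC^4$. By Lemmas~\ref{lem:connected} and~\ref{lem:decomp}, any other point except the origin has a simple summand of some dimension $\delta_\Gamma$. Its remaining summands are supported on $B$, so by the same lemmas they are the one-dimensional modules $S_i$ at the vertices of $\Gamma$. Thus the singular locus lies in $\{0\}\cup\bigcup_\Gamma Z_\Gamma$.

A general point of $Z_\Gamma$ is $S\oplus\bigoplus_iS_i^{\oplus\theta(\Gamma)_i}$ with $S$ simple of dimension $\delta_\Gamma$. In particular, the $Z_\Gamma$ are distinct. Since $p(\delta_\Gamma)=1$ and $-(\delta_\Gamma,e_i)=(\theta(\Gamma),e_i)$ for $i\in\Gamma$, the local model at this point is $\M(\II(\A_0,\Gamma))\cong\CC^2\times\CC^2/\Gamma$, which is singular at the origin.
\end{proof}

\subsection{Summary}

For a variety $X$ whose singular locus has this form, let $L(X)$ be the multiset of the pairs $(\Delta,\Gamma)$. It depends only on the isomorphism class of $X$. Indeed, the groups $\Delta$ and $\Gamma$ are the fundamental groups of the smooth loci of $Z_\Gamma$ and of a small neighbourhood in $X$ of a general point of $Z_\Gamma$, and each of these groups determines its diagram.

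Table~\ref{tbl:pairs} lists $L(\M(\alpha))$. In Types $\I$ and $\III$, we find $\Delta$ by replacing the block on $\Gamma$ with the last column of Table~\ref{tbl:blocks} and then reading \eqref{eqn:two} or \eqref{eqn:four}. For $\II(\Gamma_1,\Gamma_2)$ the pairs are immediate. For the other vectors of Type $\II$ we have $\delta_\Gamma=e_u+\theta(\Gamma')=\delta(\Gamma')$, so the pair is the one in \eqref{eqn:typeii}.

\begin{table}[ht]
\caption{The pairs $(\Delta,\Gamma)$. Pairs with second entry $\A_0$ or $\A_{-1}$ are omitted, $\D_3=\A_3$, and $(\Delta,\D_2)$ stands for two copies of $(\Delta,\A_1)$.}\label{tbl:pairs}
\small
\begin{tabular}{|l|l||l|l|}\hline
$\I(\ell,m,n)$ & $(\A_{m+n-1},\A_{\ell-1})$, $(\A_{\ell+n-1},\A_{m-1})$, $(\A_{\ell+m-1},\A_{n-1})$ & $\I(m)$ & $(\D_m,\A_{m+1})$\\
$\I(\D_m,n)$ & $(\D_m,\A_{n-1})$, $(\A_{m+n-3},\A_{m-1})$ & $\I_a$ & $(\D_5,\D_6)$\\
$\I(\D_m,n)'$ & $(\D_m,\A_{n-1})$, $(\A_{n+1},\D_{m-1})$ & $\I_b$ & $(\E_6,\D_7)$\\
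$\I(\E_6,n)$ & $(\E_6,\A_{n-1})$, $(\A_{n+3},\D_5)$ & $\I_c$ & $(\D_7,\E_7)$\\
$\I(\E_7,n)$ & $(\E_7,\A_{n-1})$, $(\A_{n+5},\E_6)$ & $\II(m)$ & $(\D_m,\D_{m+2})$\\
$\II(\Gamma_1,\Gamma_2)$ & $(\Gamma_1,\Gamma_2)$, $(\Gamma_2,\Gamma_1)$ & $\II_a$ & $(\D_6,\E_7)$\\
$\III(\D_m,i)$ & $(\D_m,\A_1)$, $(\D_{m-i+1},\D_{i+1})$, $(\D_{i+3},\D_{m-i-1})$ & $\II_b$ & $(\E_7,\E_8)$\\
$\III(\E_7)$ & $(\E_7,\A_1)$, $(\E_6,\A_7)$ & $\III_a$ & $(\E_7,\A_9)$\\
$\III(\E_8)$ & $(\E_8,\A_1)$, $(\E_7,\D_8)$ & $\III_b$ & $(\E_8,\D_{10})$\\
$\III(m,6)$ & $(\E_6,\D_{m-2})$, $(\D_{m+1},\A_5)$ & &\\
$\III(m,7)$ & $(\E_7,\D_{m-2})$, $(\D_{m+2},\D_6)$ & &\\
$\III(m,8)$ & $(\E_8,\D_{m-2})$, $(\D_{m+4},\E_7)$ & &\\\hline
\end{tabular}
\end{table}

\section{The varieties}\label{sec:varieties}

\subsection{Symmetric squares of Kleinian singularities}

Let $\Gamma\ne\A_0$. The singular locus of $\Sym^2(\CC^2/\Gamma)$ is the union of the images of $x\mapsto\{x,x\}$ and $x\mapsto\{x,0\}$. Both maps are closed embeddings of $\CC^2/\Gamma$, as one sees by pulling back the functions $f(x)+f(y)$. The transverse singularities at $x\ne0$ are $\A_1$ and $\Gamma$ respectively. Hence
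\[
  L(\Sym^2(\CC^2/\Gamma))=\{(\Gamma,\A_1),(\Gamma,\Gamma)\}.
\]

\subsection{Distinguishing the quiver varieties}

\begin{lem}\label{lem:three}
Among the varieties in Theorem~\ref{thm:quivvar}, the invariant $L$ agrees only on the three pairs
\[
\begin{array}{lcl}
\M(\II(\A_0,\A_0)) &\text{and}& \M(\I(1,1,1)),\\
\M(\I(\D_4,0)) &\text{and}& \M(\I(1,1,4)),\\
\M(\II(\A_1,\A_1)) &\text{and}& \Sym^2(\CC^2/\{\pm1\}).
\end{array}
\]
\end{lem}
\begin{proof}
The multiset $L$ is empty only for the first two varieties.

Suppose $L=\{(\Delta,\Gamma)\}$. Sorting these cases of Table~\ref{tbl:pairs} by $\Gamma$, with one entry for each dimension vector, gives
\[
\begin{array}{l|l}
\Gamma & \Delta\\\hline
\A_j & \A_0,\ \A_1;\quad \A_{j-2},\ \A_{j-1}\ (j\ge3);\quad \D_{j-1}\ (j\ge5);\quad \E_7\ (j=9)\\
\D_j & \A_0,\ \A_1,\ \A_2;\quad \A_3,\ \A_4\ (j=5);\quad \D_{j-2}\ (j\ge6);\quad \D_5\ (j=6);\quad \E_6\ (j=7);\quad \E_8\ (j=10)\\
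\E_6 & \A_0,\ \A_5,\ \A_6\\
\E_7 & \A_0,\ \D_6,\ \D_7\\
\E_8 & \A_0,\ \E_7.
\end{array}
\]
The only repetition is $(\A_1,\A_3)$, which gives the second coincidence.

Suppose finally that $|L|\ge2$. For $\II(\Gamma_1,\Gamma_2)$ and for the symmetric squares, every first entry of $L$ is also a second entry. Here $L$ determines $\{\Gamma_1,\Gamma_2\}$ or $\Gamma$, and the two families overlap only when $\Gamma_1=\Gamma_2=\Gamma=\A_1$. This is the third coincidence. In every other case, the leftmost pair that is not omitted from Table~\ref{tbl:pairs} has a first entry which is not a second entry. The letters occurring as first entries then identify the family:
\[
\begin{array}{c|c|c|c|c|c}
\A & \A,\D & \A,\E & \D & \E & \D,\E\\\hline
\I(\ell,m,n) & \I(\D_m,n),\ \I(\D_m,n)' & \I(\E_6,n),\ \I(\E_7,n) & \III(\D_m,i) & \III(\E_7),\ \III(\E_8) & \III(m,n)
\end{array}
\]
In the first and fourth columns, the second entries determine $\alpha$. In the last two, the first entries do. In the second and third, the pair $(\Delta,\A_{n-1})$ with $\Delta$ of type $\D$ or $\E$ gives $\Delta$ and $n$, and the letter of the other second entry distinguishes $\I(\D_m,n)$ from $\I(\D_m,n)'$.
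\end{proof}

\subsection{Counting generators}

One invariant separates all three pairs. Explicit presentations of some four-dimensional quiver varieties appear in \cite{Nag,Hu}, but crude bounds suffice here.

\begin{lem}\label{lem:embed}
In Lemma~\ref{lem:three}, each variety on the left is a closed subvariety of $\CC^7$. Each variety on the right has a tangent space of dimension at least $8$ at the origin.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:product}, the first and third varieties on the left are $\CC^4$ and a product of two surfaces in $\CC^3$.

The graph $\I(\D_4,0)$ has a central vertex labelled $2$, joined once to each of two leaves and twice to $u$. Orient all edges towards the centre. Let $x_1,x_2$ be the arrows from $u$, and $y_1,y_2$ their reverses. Let $a,b$ be the endomorphisms of $\CC^2$ given by going to a leaf and back. The equation $\mu=0$ implies
\[
  a^2=0,\qquad a+b+x_1y_1+x_2y_2=0,\qquad y_1x_1+y_2x_2=0.
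\]
Every cycle passes through the centre, so its trace is that of a word in $a$, $b$ and the $x_iy_j$. Eliminate $b$. Powers of $a$ have trace zero, and the trace of any other word is a product of scalars $y_ja^sx_i$. So the eight functions $y_jx_i$ and $y_jax_i$ generate the coordinate ring, and the last equation makes one of them redundant.

For the varieties on the right, let $R=\bigoplus_dR_d$ be the coordinate ring, graded by polynomial degree, and let $\mathfrak m=R_{>0}$. We bound $\dim\mathfrak m/\mathfrak m^2$ from below.

For $\I(1,1,n)$ the group is a torus. By Theorem~\ref{thm:facts}(2), $R$ is the algebra spanned by the invariant monomials, that is, by products of cycles, modulo the components of $\mu$. These components are invariant quadrics spanning a space of dimension $n$, since there are $n+1$ vertices. There are no cycles of length $1$. If $n=1$, there are nine cycles of length $2$, so $\dim R_2=8$. If $n=4$, there are eight cycles of length $2$, none of length $3$ and four of length $5$. Hence $\dim R_2=\dim R_5=4$, and $\mathfrak m^2$ vanishes in these two degrees.

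For $\Sym^2(\CC^2/\{\pm1\})$, the ring $R$ is the symmetric square of the ring of even polynomials in two variables. So $R$ vanishes in odd degrees, $\dim R_2=3$ and $\dim R_4=5+6$. Products of elements of $R_2$ span at most $6$ dimensions, and therefore $\dim\mathfrak m/\mathfrak m^2\ge3+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quivvar}]
By Theorem~\ref{thm:facts} and the remark after Lemma~\ref{lem:connected}, a four-dimensional quiver variety is a product $\CC^2/\Gamma_1\times\CC^2/\Gamma_2$, a symmetric square $\Sym^2(\CC^2/\Gamma)$, or $\M(\alpha)$ for some $\alpha\in\Sigma$ with $p(\alpha)=2$. All symmetric squares occur. The products, including $\Sym^2\CC^2$, are the varieties $\M(\II(\Gamma_1,\Gamma_2))$ by Lemma~\ref{lem:product}. Theorem~\ref{thm:dimvec} now gives the stated list, and Lemmas~\ref{lem:three} and~\ref{lem:embed} show that its members are pairwise non-isomorphic.
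\end{proof}

\subsection{The group quotient \texorpdfstring{$G_4$}{G4}}

The group $G_4$ has order $24$ and contains $-1$. It acts irreducibly on $\mathfrak h=\CC^2$, its reflections have order $3$, and it permutes its four reflecting lines transitively. Put $V=\mathfrak h\oplus\mathfrak h^*$. The geometry of $V/G_4$ is studied in detail in \cite{LeSo}; we need only one feature of it.

\begin{proof}[Proof of Corollary~\ref{cor:g4}]
We have seen that every two-dimensional component of the singular locus of a four-dimensional quiver variety is some $\CC^2/\Delta$, and so is normal. The singular locus $Z$ of $V/G_4$ is the image of the plane $V^s$ fixed by a reflection $s$. The stabiliser of this plane is $\langle s\rangle\times\{\pm1\}$, so $V^s/\{\pm1\}\to Z$ is finite and birational. If $Z$ were normal, every quadratic form on $V^s$ would be the restriction of an invariant quadratic form on $V$. The former span three dimensions. The latter span only one, because $\mathfrak h$ is irreducible and, as $s$ has non-real trace, not self-dual.
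\end{proof}

\end{document}
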